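\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{cyr}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{cyr}{"58}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{teo}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\dv}{\mathrm{div}}
\begin{document}

\title{\textsc{Splitting of the $K$-theory localization sequence for every number field and every prime}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textsc{Abstract -}
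\begin{small}
Let $F$ be any number field, $p$ any prime and $i\geq1$. We prove that $K_{2i}(\OO_F)_p$ is a direct summand of $K_{2i}(F)_p$ if and only if $K_{2i}(F)_p$ has no nonzero element of infinite height and an explicit local condition at the places above $p$ and $\infty$ holds. Exceptional and real fields are allowed when $p=2$. We compute all the obstructions to splitting and show that at most three of them need to be examined. We also settle a conjecture of Caputo on fields for which only the local condition fails: it holds for all $i$ if $p$ is regular, and it is false for $K_2$ if $p$ is irregular.
\end{small}

\section{Introduction and notation}
We fix a prime $p$, an integer $i\geq1$ and a number field $F$. If $A$ is an abelian group, $A_p$ is its $p$-primary part, $A[q]$ is the kernel of multiplication by $q$, and $\dv(A)=\bigcap_{q\geq1}qA$. The completion of $F$ at a place $v$ is $F_v$, and $k_v$ is the residue field when $v$ is finite.

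The work of Quillen, Borel and Soul\'e provides an exact sequence of torsion groups
\begin{equation}\label{es}
0\longrightarrow K_{2i}(\OO_F)\longrightarrow K_{2i}(F)\stackrel{\partial}{\longrightarrow}\bigoplus_{v\nmid\infty}K_{2i-1}(k_v)\longrightarrow0
\end{equation}
in which $K_{2i}(\OO_F)$ is finite and $K_{2i-1}(k_v)$ is cyclic of order $|k_v|^i-1$ (see \cite{We1}, V.6.8). It splits exactly when all its primary parts do. For $F=\Q$ and $i=1$ a splitting was found by Tate. The closest earlier results on the general question are the following.
\begin{itemize}
\item The condition $\dv(K_{2i}(F))_p=0$ is necessary for the $p$-part to split. Banaszak \cite{Ba1} asserted that it is sufficient for odd $p$, and Caputo \cite{Ca} gave a counterexample with $p=3$.
\item Recall that $F$ is \emph{exceptional} if $\Gal(F(\mu_{2^\infty})/F)$ has an element of order $2$; this includes all fields with a real place. For $p$ odd or $F$ nonexceptional, Caputo proved that the $p$-part splits if and only if the twisted coinvariants of the $p$-class groups of the fields $F(\mu_{p^n}^{\otimes i})$ vanish for all $n$ (\cite{Ca}, Theorem 1).\footnote{We quote \cite{Ca} from the arXiv version. As far as we recall, the journal version also admits even $i$, so we claim no priority for the class group formula in that case.} For $p=2$ he identified these groups with the obstructions $\Omega_n$ of Section \ref{coh} only for large $n$, and asked about the other $n$.
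\item For $p$ odd or $\mu_4\subseteq F$, Banaszak gave a corrected criterion in terms of finitely many kernels in $K$-theory with finite coefficients (\cite{Ba2}, Theorem 1.10).
\end{itemize}

We give an answer with no hypothesis on $F$, $p$ or $i$. Let $\Sigma$ consist of the places above $p$ and $\infty$, except that the archimedean places are left out when $p=2$ and $i\equiv2,3\pmod4$. Our main result, Theorem \ref{main}, says that \emph{the $p$-part of (\ref{es}) splits if and only if $\dv(K_{2i}(F))_p=0$ and the following condition (L) holds.}
\begin{enumerate}
\item[(I)] If $\Gal(\overline F/F)$ acts nontrivially on $\mu_p^{\otimes i}$, condition (L) is empty.
\item[(II)] If the action is trivial and we are not in case (III), it asks that some place in $\Sigma$ be undecomposed in the cyclotomic $\Z_p$-extension of $F$.
\item[(III)] If $p=2$, $i$ is odd and $F$ is exceptional, it asks for places $v,v'\in\Sigma$, possibly equal, such that $\sqrt{-1}\notin F_v$ and such that $F_{v'}(\sqrt{-1})$ has no more $2$-power roots of unity than $F(\sqrt{-1})$.
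\end{enumerate}
The theorem also reduces the infinitely many conditions of \cite{Ca} to two (three in case (III)), at levels given by local data. It rests on a formula for every $\Omega_n$ (Theorem \ref{obs}), and it implies that splitting depends only on $i$ modulo $p-1$ for odd $p$, and on $i$ modulo $4$ for $p=2$. In case (III) the class group criterion of \cite{Ca} is false (Example \ref{e17}). Caputo's question on small $n$ has a negative answer (Example \ref{eq}).

The last remark of \cite{Ca} conjectures that, for every $p$ and $i$, infinitely many fields satisfy $\dv(K_{2i}(F))_p=0$ while the $p$-part of (\ref{es}) does not split. Theorem \ref{conj} gives a necessary and sufficient condition on $(p,i)$ for this. The conjecture is true for all $i$ if $p$ is regular. If $p$ is irregular and $i=1$ there is no such field at all, so that Banaszak's original assertion is correct in that case.

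Several of our tools have a history in this subject. The description of divisible elements by Poitou--Tate duality goes back to Schneider \cite{Sc} and Banaszak \cite{Ba1}. The role of the Grunwald--Wang special case for $\dv(K_{2i}(F))$ was analysed by Hutchinson \cite{Hu} and Weibel \cite{We2}. The comparison of $F$ with its real completions follows the method of Rognes and Weibel \cite{RW}.

\section{The localization sequence and Galois cohomology}\label{coh}

In this section the obstructions to splitting are identified with duals of groups of Galois cohomology classes. It costs nothing to invert finitely many primes.

\begin{notation}
Let $S$ be a finite set of places of $F$ containing those above $p$ and $\infty$. Write $\OO_F^S$ for the ring of $S$-integers and $G_S$ for the Galois group of the maximal extension of $F$ unramified outside $S$. Put
$$\Sigma=\begin{cases}\{v\in S: v\nmid\infty\}&\text{if $p=2$ and $i\equiv2,3\pmod 4$,}\\ S&\text{otherwise.}\end{cases}$$
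\end{notation}

We study the exact sequence
\begin{equation}\label{esp}
0\longrightarrow K_{2i}(\OO_F^S)_p\longrightarrow K_{2i}(F)_p\stackrel{\partial}{\longrightarrow}\bigoplus_{v\notin S}K_{2i-1}(k_v)_p\longrightarrow0,
\end{equation}
which is the $p$-part of (\ref{es}) when $S$ is minimal. For $n\geq1$ set
$$\Omega_n=\big(K_{2i}(\OO_F^S)_p\cap p^nK_{2i}(F)_p\big)\big/p^nK_{2i}(\OO_F^S)_p .$$
In \cite{Ca} these groups are defined through \'etale cohomology. Under the hypotheses made there, the two definitions agree by the Quillen--Lichtenbaum isomorphism.

\begin{lemma}\label{pure}
The sequence (\ref{esp}) splits if and only if $\Omega_n=0$ for all $n$. For large $n$ we have $\Omega_n\cong\dv(K_{2i}(F))_p$. For all $n$, $\Omega_n$ is isomorphic to the cokernel of
$$\partial:K_{2i+1}(F;\Z/p^n)\longrightarrow\bigoplus_{v\notin S}K_{2i}(k_v;\Z/p^n).$$
\end{lemma}
\begin{proof}
The right-hand term of (\ref{esp}) is a direct sum of finite cyclic groups. So the sequence splits if and only if the left-hand term is a pure subgroup (\cite{Ka}, Theorem 5). For the same reason $\dv(K_{2i}(F))_p$ lies in the finite group $K_{2i}(\OO_F^S)_p$, and the second assertion follows. By the snake lemma, $\Omega_n$ is the cokernel of $K_{2i}(F)[p^n]\to\bigoplus_{v\notin S}K_{2i-1}(k_v)[p^n]$. Finally, the Bockstein map $K_{2i+1}(F;\Z/p^n)\to K_{2i}(F)[p^n]$ is onto, and $K_{2i}(k_v;\Z/p^n)\to K_{2i-1}(k_v)[p^n]$ is bijective because $K_{2i}(k_v)=0$.
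\end{proof}

Fix $n$ and put $q=p^n$ and $M=\mu_q^{\otimes(i+1)}$. We use the motivic filtration of $K$-theory (\cite{FS}, \cite{Le}) together with the norm residue theorem (\cite{Vo}; see \cite{We1}, VI.4), in the following form. For a field $E$ of characteristic $0$ there is a tower of spectra, natural in $E$,
$$\cdots\to X^2(E)\to X^1(E)\to X^0(E)=K(E)/q,$$
with two properties:
\begin{itemize}
\item $\pi_dX^j(E)=0$ for $d<j$;
\item the $j$-th layer, that is, the cofibre of $X^{j+1}(E)\to X^j(E)$, has $\pi_d$ equal to $H^{2j-d}(E,\mu_q^{\otimes j})$ for $j\leq d\leq2j$ and to $0$ otherwise.
\end{itemize}
The layers with $j\leq i$ have no homotopy above degree $2i$. Hence $\pi_{2i+1}X^{i+1}(E)=K_{2i+1}(E;\Z/q)$, and we obtain a natural exact sequence
\begin{equation}\label{edge}
\pi_{2i+1}X^{i+2}(E)\to K_{2i+1}(E;\Z/q)\stackrel{\varepsilon_E}{\longrightarrow}H^1(E,M)\to\pi_{2i}X^{i+2}(E).
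\end{equation}
We shall repeatedly use that, for $j\geq i+2$ and $d\leq2i+1$, the group $\pi_d$ of the $j$-th layer is either zero or a cohomology group of degree at least $3$.

\begin{lemma}\label{local}
For $v\notin S$ the map $\varepsilon_{F_v}$ is bijective, and $\partial\circ\varepsilon_{F_v}^{-1}$ induces an isomorphism
$$H^1(F_v,M)/H^1_{ur}(F_v,M)\cong K_{2i}(k_v;\Z/q),$$
where $H^1_{ur}$ is the subgroup of unramified classes.
\end{lemma}
\begin{proof}
Since $F_v$ has cohomological dimension $2$, the outer terms of (\ref{edge}) vanish for $F_v$ and for its finite extensions. By rigidity the localization sequence of $F_v$ reads
$$0\to K_{2i+1}(k_v;\Z/q)\to K_{2i+1}(F_v;\Z/q)\stackrel{\partial}{\to}K_{2i}(k_v;\Z/q)\to0$$
(see \cite{We1}, V.6.9). It is compatible with unramified extensions. By Quillen's computation for finite fields, each element of the left-hand group dies in some finite extension of $k_v$, whereas the right-hand group injects into its analogue for every finite extension. Thus $\ker\partial$ consists of the elements which die in a finite unramified extension of $F_v$. These correspond to $H^1_{ur}(F_v,M)$.
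\end{proof}

\begin{lemma}\label{image}
The image of $\varepsilon_F$ consists of the classes in $H^1(F,M)$ which vanish at every $v\in S\smallsetminus\Sigma$.
\end{lemma}
\begin{proof}
Let $Z^j$ be the cofibre of $X^j(F)\to\prod_{v\text{ real}}X^j(F_v)$. In degrees at least $3$, the cohomology of $F$ with finite coefficients maps isomorphically to the product of that of its real completions (\cite{Mi}, I.4.10). So for $j\geq i+2$ the cofibre of $Z^{j+1}\to Z^j$ has no homotopy in degrees $\leq2i+1$. As $\pi_{2i+1}Z^j=0$ for large $j$, we get $\pi_{2i+1}Z^{i+2}=0$. Therefore $\pi_{2i}X^{i+2}(F)$ injects into $\prod_{v\text{ real}}\pi_{2i}X^{i+2}(F_v)$. By (\ref{edge}), a class lies in the image of $\varepsilon_F$ if and only if its restriction to each real place lies in the image of $\varepsilon_\R$.

If $p$ is odd, $H^1(\R,M)=0$ and we are done. Let $p=2$. We must show that $\varepsilon_\R$ is zero for $i\equiv2,3$ and onto for $i\equiv0,1\pmod4$. Suslin's theorem \cite{Su} gives $K_{2i+1}(\R;\Z/q)\cong\pi_{2i+1}(BO;\Z/q)$, and this group vanishes for $i\equiv2,3$.

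Let $i\equiv0,1$ and suppose first that $q=2$. In the spectral sequence
$$E_2^{s,t}=H^{s-t}(\R,\Z/2(-t))\Longrightarrow K_{-s-t}(\R;\Z/2)$$
of the tower, the only nonzero differentials are $d_2$'s leaving the columns $s\equiv1,2\pmod4$ (\cite{RW}, \S5; \cite{We1}, VI.9.1 and its variant with coefficients $\Z/2$). The group $H^1(\R,\Z/2(i+1))$ lies in the column $s=-i\equiv0,3$, so $\varepsilon_\R$ is onto.

For general $q$ we change coefficients. If $i\equiv1$, the inclusion $\Z/2\to M$ is bijective on $H^1(\R,-)$, and we conclude. If $i\equiv0$, the projection $M\to\Z/2$ is bijective on $H^1(\R,-)$. Moreover $K_{2i+1}(\R;\Z/q)\to K_{2i+1}(\R;\Z/2)$ is then onto, because $\pi_{2i}(BO)$ is torsion-free, and we conclude again.
\end{proof}

\begin{notation}
Put $W=\Q_p/\Z_p(-i)$ and $W_n=W[p^n]$, so that $W_n=\mathrm{Hom}(M,\mu_q)$. Define the finite groups
$$\Sel_n=\ker\Big(H^1(G_S,W_n)\to\prod_{v\in\Sigma}H^1(F_v,W_n)\Big),$$
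$$\Sha_n=\ker\Big(H^1(F,W_n)\to\prod_{\text{all }v}H^1(F_v,W_n)\Big)\subseteq\Sel_n.$$
\end{notation}

\begin{prop}\label{dual}
For every $n\geq1$, the Pontryagin dual of $\Omega_n$ is isomorphic to $\Sel_n/\Sha_n$.
\end{prop}
\begin{proof}
Let $P$ and $P'$ be the restricted products, over all places, of the groups $H^1(F_v,M)$ and $H^1(F_v,W_n)$. They are dual to each other, and the images $H\subseteq P$ and $H'\subseteq P'$ of the global groups $H^1$ are exact annihilators (\cite{Mi}, I.4.10). Hence, for an open subgroup $U$ of $P$, the dual of $P/(U+H)$ is $U^\perp\cap H'$.

A global class which vanishes at all finite places also vanishes at the real ones. Indeed, in a finite Galois extension through which a cocycle factors, each complex conjugation is a Frobenius element. Taking for $U$ the subgroup with zero archimedean components, we deduce that $H^1(F,M)\to\bigoplus_{v|\infty}H^1(F_v,M)$ is onto.

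Now take $U=\prod U_v$, where $U_v$ is $H^1(F_v,M)$ for $v\in\Sigma$, is $0$ for $v\in S\smallsetminus\Sigma$, and is $H^1_{ur}(F_v,M)$ for $v\notin S$. By Lemmas \ref{pure}, \ref{local} and \ref{image} and the surjectivity just proved, $\Omega_n\cong P/(U+H)$. For $v\notin S$ the unramified subgroups are exact annihilators of each other. So $U^\perp\cap H'$ is the image of $\Sel_n$ in $P'$, which is $\Sel_n/\Sha_n$.
\end{proof}

\section{Main result}\label{mr}

The plan is to cut $\Sel_n/\Sha_n$ into two pieces. One is computed in the cyclotomic tower and gives condition (L). The other is governed by $\dv(K_{2i}(F))_p$.

\begin{notation}
Let $F_n=F(\mu_{p^n}^{\otimes i})$ be the field cut out by the action on $W_n$. Put $F_\infty=\bigcup F_n$, $\Gamma_n=\Gal(F_n/F)$ and $G=\Gal(F_\infty/F)$. The action on $W$ identifies $G$ with an open subgroup of $\Z_p^\times$, and $\Gamma_n$ with its image in $(\Z/p^n)^\times$. The decomposition group $D_v\subseteq G$ is open for finite $v$ and procyclic for $v\nmid p$. We write $Cl^\Sigma(F_n)$ for the Galois group of the maximal abelian extension of $F_n$ which is unramified at the finite places and split at the places above $\Sigma$. This is the $S$-class group of $F_n$, taken in the narrow sense when $\Sigma\neq S$.
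\end{notation}

The three cases of the introduction, and condition (L) for our general $S$, take the following form. Here $U_k=1+2^k\Z_2$.
\begin{enumerate}
\item[(I)] $G$ is not a pro-$p$ group, that is, $F_1\neq F$. Condition (L) is empty.
\item[(II)] $G\cong\Z_p$, so that $F_\infty$ is the cyclotomic $\Z_p$-extension of $F$. Condition (L) says that $D_v=G$ for some $v\in\Sigma$.
\item[(III)] $p=2$ and $G=\{\pm1\}\times U_m$, where $2^m\geq4$ is the number of $2$-power roots of unity in $F(\sqrt{-1})$. Condition (L) is the conjunction of
\begin{center}
(L1) $D_v\not\subseteq U_m$ for some $v\in\Sigma$,\qquad (L2) $D_{v'}\supseteq U_m$ for some $v'\in\Sigma$.
\end{center}
\end{enumerate}
Set $r=2$ in case (III) and $r=1$ otherwise. Let $p^t$ be the largest order of $H^0(F_v,W)$ as $v$ runs over the finite places in $S$.

\begin{definition}
A class with coefficients in $W_n$ or $W$ is \emph{cyclotomic} if its restriction to $F_\infty$ vanishes, that is, if it is inflated from $G$. We let $C_n$ be the group of cyclotomic classes in $\Sel_n$, so that
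$$C_n=\ker\Big(H^1(G,W_n)\to\prod_{v\in\Sigma}H^1(D_v,W_n)\Big).$$
\end{definition}

Over $F_\infty$ a class is just a homomorphism. So a class with coefficients in $W_n$ is cyclotomic if and only if its image with coefficients in $W$ is. By Chebotarev's theorem the elements of $\Sha_n$ vanish over $F_n$, whence $\Sha_n\subseteq C_n\subseteq\Sel_n$.

\begin{lemma}\label{cyc}
\begin{enumerate}
\item[(a)] The group $H^1(G,W)$ is killed by $p^{r-1}$.
\item[(b)] We have $C_n=\Sha_n$ for all large $n$.
\item[(c)] If (L) holds, then $C_n=\Sha_n$ for all $n$. If (L) fails, then $C_n\neq\Sha_n$ for some $n\in\{1,r\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Case (I).} The group $G$ has a nontrivial subgroup of order prime to $p$, and this subgroup fixes no nonzero element of $W$. So $H^1(G,W_n)=0$ for all $n$.

\emph{Case (II).} Let $g$ generate $G$ and let $a\geq1$ be the valuation of $g-1$. Then $H^1(G,W)=W/(g-1)W=0$. For finite $v$, let $g_v$ generate $D_v$ and let $b_v\geq a$ be the valuation of $g_v-1$; we have $b_v=a$ exactly when $D_v=G$. The restriction $H^1(G,W_n)\to H^1(D_v,W_n)$ is the map
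$$\Z/p^{\min(n,a)}\longrightarrow\Z/p^{\min(n,b_v)}$$
given by multiplication by $(g_v-1)/(g-1)$, which has valuation $b_v-a$. Some prime has $D_v=G$, so $\Sha_n=0$. Archimedean places have $D_v=1$ and impose no condition. If $b$ is the minimum of $b_v$ over the finite places in $\Sigma$, we find that
\begin{equation}\label{order}
|C_n|=p^{\min(n,\,a,\,b-a,\,b-n)}\ \text{ for }n\leq b,\qquad C_n=0\ \text{ for }n\geq b.
\end{equation}
Since (L) means $b=a$, this proves (b) and (c).

\emph{Case (III).} Identify $W_n$ with $\Z/2^n$. Let $\psi:G\to\Z/2$ be the character with kernel $\{\pm1\}\times U_{m+1}$, and consider the cocycles
$$\alpha_n(g)=\frac{g-1}{2},\qquad\beta_n(g)=2^{n-1}\psi(g).$$
As $\alpha_n(-1)=-1$, any cocycle differs by a multiple of $\alpha_n$ from a cocycle $f$ with $f(-1)=0$. Expanding $f(-1\cdot g)=f(g\cdot(-1))$ gives $2f=0$. So $f$ is a character of order at most $2$ which kills $-1$, that is, $f\in\{0,\beta_n\}$. Also $2\alpha_n$ is a coboundary. Thus every class in $H^1(G,W_n)$ is one of $0$, $\alpha_n$, $\beta_n$, $\alpha_n+\beta_n$, and (a) follows. For a closed subgroup $D$ of $G$ we have the following facts.
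\begin{enumerate}
\item[(i)] \emph{If $D\not\subseteq U_m$, then $\alpha_n$ is nontrivial on $D$, and so is $\alpha_n+\beta_n$ for $n\geq2$.} At an element $g\equiv-1\pmod4$ these cocycles take odd values, while coboundaries take even ones.
\item[(ii)] \emph{If $D\supseteq U_m$, then $\beta_n$ is nontrivial on $D$ for $n\leq m$, and so is $\alpha_1+\beta_1$.} The element $1+2^m$ acts trivially on $W_n$, and these cocycles do not vanish on it.
\item[(iii)] \emph{If $D$ is procyclic and $n>m$, then $\beta_n$ is trivial on $D$.} Let $g$ generate $D$. If $\psi(g)\neq0$, the valuation of $g-1$ is $1$ or $m$, so $\beta_n(g)\in(g-1)W_n$.
\item[(iv)] \emph{If $D\not\supseteq U_m$, then $\beta_2$ is trivial on $D$.} Here $\psi$ vanishes on $D\cap U_m$. So on $D$ the cocycle $\beta_2$ is $0$ or $2\alpha_2$.
\end{enumerate}
Since $D_v$ is procyclic for $v\notin\Sigma$, fact (iii) shows that
\begin{equation}\label{wang}
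C_n=\Sha_n\quad\text{whenever $n>m$ and }C_n\subseteq\{0,\beta_n\}.
\end{equation}

Take $v\mid2$ and $k>m$ with $g=1+2^k\in D_v$. For $n\geq k$ we have $\beta_n(g)=0$ and $\alpha_n(g)=2^{k-1}\notin(g-1)W_n$. Hence $C_n\subseteq\{0,\beta_n\}$, and (\ref{wang}) gives (b).

If (L) holds, then (i) and (ii) give $C_n=0$ for $n\leq m$ and $C_n\subseteq\{0,\beta_n\}$ for $n>m$. So $C_n=\Sha_n$ for all $n$. If (L1) fails, then $\alpha_1\in C_1$. But $\alpha_1\notin\Sha_1$ by (i), because some prime is inert in $F(\sqrt{-1})$. If (L2) fails, then $\beta_2\in C_2$ by (iv). But $\beta_2\notin\Sha_2$ by (ii), because Chebotarev's theorem provides a prime with $D_v=U_m$.
\end{proof}

Put $\Sel_\infty=\varinjlim\Sel_n$. This is the kernel of $H^1(G_S,W)\to\prod_{v\in\Sigma}H^1(F_v,W)$.

\begin{lemma}\label{divi}
The following conditions are equivalent:
\begin{enumerate}
\item[(a)] $\dv(K_{2i}(F))_p=0$;
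\item[(b)] every class in $\Sel_\infty[p^r]$ is cyclotomic;
\item[(c)] $\Sel_n=C_n$ for all $n$.
\end{enumerate}
They hold if $\Omega_{t+r}=0$.
\end{lemma}
\begin{proof}
If (a) holds, then $\Sel_n=\Sha_n$ for large $n$, by Lemma \ref{pure} and Proposition \ref{dual}. So all of $\Sel_\infty$ is cyclotomic, which gives (b). If (b) holds, then $\Sel_\infty$ has no element of order $p^r$, by Lemma \ref{cyc}(a). Hence $\Sel_\infty=\Sel_\infty[p^r]$ is cyclotomic, which gives (c). If (c) holds, then $\Omega_n=0$ for large $n$ by Lemma \ref{cyc}(b), which gives (a).

Suppose that $\Omega_{t+r}=0$. Let $x\in\Sel_\infty[p^r]$ and lift it to $y\in H^1(G_S,W_r)$. Write $\delta_n$ for the connecting map of $0\to W_n\to W\stackrel{p^n}{\to}W\to0$. For $v\in\Sigma$, the restriction of $y$ to $F_v$ is $\delta_r(w)$ for some $w\in H^0(F_v,W)$, and its image in $H^1(F_v,W_{t+r})$ is $\delta_{t+r}(p^tw)$. This image vanishes. For finite $v$ this is the definition of $t$. For archimedean $v$, either $H^0(F_v,W)$ is divisible, or it has order $2$, in which case $p=2$ and $t\geq1$. Thus $x$ comes from $\Sel_{t+r}=\Sha_{t+r}$ and is cyclotomic.
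\end{proof}

We can now prove our two theorems on (\ref{esp}). The first extends the isomorphisms of \cite{Ca}, Theorem 1.

\begin{teo}\label{obs}
For all $F$, $p$, $i$, $S$ and all $n\geq1$, the group $\Omega_n$ is dual to $\Sel_n/\Sha_n$. Moreover
\begin{equation}\label{cl}
\Omega_n\cong\big(Cl^\Sigma(F_n)\otimes\mu_{p^n}^{\otimes i}\big)_{\Gamma_n},
\end{equation}
except possibly when $p=2$, $n\geq2$ and $-1\in\Gamma_n$.
\end{teo}
\begin{proof}
The first assertion is Proposition \ref{dual}. Outside the excluded case, every subgroup of $\Gamma_n$ is cyclic and has trivial Tate cohomology with coefficients in $W_n$ (\cite{We2}, Lemma 3.2, recalled in \cite{Ca}, Lemma 4). So restriction is an isomorphism $H^1(F,W_n)\cong H^1(F_n,W_n)^{\Gamma_n}$, and it is injective on $H^1(F_v,W_n)$ for each $v$. Hence $\Sha_n=0$. Since $F_n/F$ is unramified outside $S$, we also get $\Sel_n\cong\mathrm{Hom}_{\Gamma_n}(Cl^\Sigma(F_n),W_n)$. The dual of this group is the right-hand side of (\ref{cl}).
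\end{proof}

\begin{teo}\label{main}
Let $F$ be a number field, $p$ a prime and $i\geq1$. The following conditions are equivalent:
\begin{enumerate}
\item[(a)] the sequence (\ref{esp}) splits;
\item[(b)] $\dv(K_{2i}(F))_p=0$ and (L) holds;
\item[(c)] $\Omega_1=\Omega_r=\Omega_{t+r}=0$.
\end{enumerate}
\end{teo}
\begin{proof}
Lemma \ref{pure} shows that (a) implies (c). Assume (c). Then $\dv(K_{2i}(F))_p=0$ by Lemma \ref{divi}. For $n\in\{1,r\}$, Proposition \ref{dual} gives $\Sel_n=\Sha_n$ and hence $C_n=\Sha_n$. So (L) holds by Lemma \ref{cyc}(c). Finally, assume (b). Lemmas \ref{divi} and \ref{cyc}(c) give $\Sel_n=C_n=\Sha_n$ for all $n$. So every $\Omega_n$ vanishes and the sequence splits.
\end{proof}

\begin{remark}\label{size}
The proof also measures the failure of splitting when $\dv(K_{2i}(F))_p=0$, since $\Omega_n$ is then dual to $C_n/\Sha_n$. In case (II) it is cyclic, of the order given by (\ref{order}).
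\end{remark}

\begin{cor}\label{period}
For fixed $F$, $p$ and $S$, whether (\ref{esp}) splits depends only on $i$ modulo $p-1$ if $p$ is odd, and only on $i$ modulo $4$ if $p=2$.
\end{cor}
\begin{proof}
The set $\Sigma$, the field $F_\infty$, the integer $r$, the module $W_r$ and condition (L) depend only on this residue class. Let $N_v$ be the kernel of $H^1(F_v,W_r)\to H^1(F_v,W)$. Condition (b) of Lemma \ref{divi} says that a class in $H^1(G_S,W_r)$ is cyclotomic if it restricts into $N_v$ for every $v\in\Sigma$. So it suffices to check that $N_v$ depends only on the residue class of $i$.

If $p$ is odd or $-1\notin D_v$, then $H^1(D_v,W)=0$ and $N_v=H^1(D_v,W_r)$. Otherwise $p=2$, $i$ is odd, $r=2$, and $N_v$ is generated by $\alpha_2$. This cocycle depends only on the action on $W_3$, which is the same for all odd $i$.
\end{proof}

\section{Examples}

From now on $S$ is the set of places above $p$ and $\infty$. Call $F$ \emph{anomalous} for $(p,i)$ if $\dv(K_{2i}(F))_p=0$ and (\ref{esp}) does not split. We first determine when such fields exist.

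Write $E^c$ for the cyclotomic $\Z_p$-extension of a number field $E$. A $p$-extension of $E^c$ which is unramified at a finite place not above $p$ is split there, because the completion of $E^c$ contains the unramified $\Z_p$-extension. Say that an algebraic extension of $\Q$ has \emph{property (P)} if it has no cyclic extension of degree $p$ in which all places split. The link between (P) and wild kernels in the next lemma is known from \cite{Sc}; the corresponding towers are studied in \cite{JS} and \cite{As}.

\begin{lemma}\label{P}
\begin{enumerate}
\item[(a)] Suppose that $\Sigma=S$ or that $F_\infty$ is totally imaginary. If $F_\infty$ has (P), then $\dv(K_{2i}(F))_p=0$.
\item[(b)] Suppose that $p$ is odd and $F_1=F$. If $\dv(K_{2i}(F))_p=0$, then $F_\infty$ has (P).
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A class in $\Sel_n$ restricts to a character of $\Gal(\overline F/F_\infty)$ which is trivial at every place, hence trivial. Apply Lemma \ref{divi}.

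(b) Since $\Gamma_n$ is a $p$-group, (\ref{cl}) and Nakayama's lemma give $Cl^\Sigma(F_n)_p=0$ for large $n$. A cyclic extension of $F_\infty$ of degree $p$ in which all places split would descend, for large $n$, to an unramified extension of $F_n$ split above $p$.
\end{proof}

The next construction is a general form of the compositum used in the counterexample of \cite{Ca}. The auxiliary primes are chosen by the method of governing fields (\cite{Gr}, Chapter V). Compare also the genus theory for wild kernels in \cite{KM}.

\begin{prop}\label{constr}
Let $E$ be a number field, containing $\sqrt{-1}$ if $p=2$, such that $E^c$ has (P). There are infinitely many extensions $F/E$ of degree $p$ such that $F^c$ has (P) and all places above $p$ split in the first layer of $F^c/F$.
\end{prop}
\begin{proof}
Let $E'$ be the first layer of $E^c/E$. Let $V\subseteq E^\times/E^{\times p}$ be the finite group of classes whose valuations at all primes not above $p$ are divisible by $p$. Put $N=E(\mu_p,V^{1/p})$.

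If $J$ is the id\`ele group of $E$, the kernel of
$$\prod_{v\nmid p\infty}\OO_v^\times/\OO_v^{\times p}\longrightarrow J\Big/E^\times J^p\prod_{v|p\infty}E_v^\times$$
is the image of $V$. By class field theory, a continuous character of order $p$ of the left-hand group which kills $V$ therefore comes from a cyclic extension $L/E$ of degree $p$. This extension is split above $p\infty$, and is ramified exactly where the character has nontrivial components. We arrange this to happen at a set $T$ of one or two primes, inert in $E'$.
\begin{itemize}
\item Suppose that $\mu_p\not\subseteq E$. The group $\Gal(E(\mu_p)/E)$ acts on $\Gal(N/E(\mu_p))$ through a nontrivial character. So $\Gal(N/E)$ has no quotient of order $p$, and $E'\cap N=E$. Choose $\mathfrak l\nmid p$ inert in $E'$ and totally split in $N$. Take $T=\{\mathfrak l\}$ and any character of order $p$ of $\OO_{\mathfrak l}^\times$.
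\item Suppose that $\mu_p\subseteq E$. Then $N/E$ is abelian and contains $E'$. Choose distinct primes $\mathfrak l,\mathfrak l'\nmid p$, inert in $E'$, with the same Frobenius element in $\Gal(N/E)$. Take $T=\{\mathfrak l,\mathfrak l'\}$ and the quotient of the $p$-th power residue symbols at $\mathfrak l$ and $\mathfrak l'$.
\end{itemize}
The primes of $T$ remain inert in $E^c$. Let $\mathcal M$ be the maximal pro-$p$ extension of $E^c$ in which all places outside $T$ split. We claim that $\mathfrak l$ is totally ramified in $\mathcal M/E^c$.

If not, an inertia group lies in a maximal open subgroup. So $\mathcal M/E^c$ has a cyclic subextension of degree $p$ which is unramified, hence split, at $\mathfrak l$. By (P), we must be in the second case and this subextension must ramify at $\mathfrak l'$. It descends to a cyclic extension of degree $p$ of a finite layer $E''$ of $E^c/E$, ramified only at $\mathfrak l'$. A generator $\zeta$ of the $p$-power roots of unity of $E''$ is a local norm at all other places. By reciprocity it is also a norm at $\mathfrak l'$, and so it is a $p$-th power modulo $\mathfrak l'$. Then $\mathfrak l'$ splits in the next layer $E''(\zeta^{1/p})$, a contradiction. This proves the claim.

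We have $L^c\subseteq\mathcal M$. A cyclic extension of $L^c$ of degree $p$ in which all places split has its Galois closure over $E^c$ inside $\mathcal M$, which the claim forbids. So $L^c$ has (P).

Let $F$ be a subextension of degree $p$ of $LE'/E$ different from $L$ and $E'$. Then $F^c=L^c$. The first layer of $F^c/F$ is $FE'=FL$, in which all places above $p$ split. Since $F/E$ is ramified at $\mathfrak l$, and there are infinitely many choices of $\mathfrak l$, we obtain infinitely many fields $F$.
\end{proof}

\begin{teo}\label{conj}
Let $B=\Q(\mu_p^{\otimes i})$ be the subfield of $\Q(\mu_p)$ of degree $(p-1)/\gcd(i,p-1)$. Let $\mathcal L$ be the maximal pro-$p$ extension of $B^c$ in which all places split. If $\mathcal L/B^c$ is finite, infinitely many number fields are anomalous for $(p,i)$. If it is infinite, none is. In particular:
\begin{enumerate}
\item[(a)] if $p$ does not divide the class number of $B$, there are infinitely many anomalous fields;
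\item[(b)] if $B$ is imaginary and $p$ divides its relative class number, then for every number field $F$ the sequence (\ref{esp}) splits if and only if $\dv(K_{2i}(F))_p=0$.
\end{enumerate}
Consequently Caputo's conjecture holds for all $i$ when $p$ is regular (including $p=2$). It fails for every $i$ prime to $p-1$ when $p$ is irregular.
\end{teo}
\begin{proof}
We use Iwasawa's theorem that, in a $p$-extension ramified at only one place, the class number stays prime to $p$ if it is so at the bottom (\cite{Wa}, Theorem 10.4). It gives $\mathcal L=B^c$ under the hypothesis of (a), and in particular for $p=2$. It also shows that $\Q(\sqrt{-1})^c$ has (P) for $p=2$.

Suppose that $\mathcal L/B^c$ is finite. If $p=2$, put $E=\Q(\sqrt{-1})$. If $p$ is odd, write $\mathcal L=E^c$ for a number field $E\supseteq B$; this field has (P) by maximality. The fields $F$ given by Proposition \ref{constr} belong to case (II), with $F_\infty=F^c$. They satisfy $\dv(K_{2i}(F))_p=0$ by Lemma \ref{P}(a), and they violate (L). By Theorem \ref{main} they are anomalous. This also proves (a).

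Conversely, let $p$ be odd and let $F$ be anomalous. By Theorem \ref{main}, (L) fails, so we are in case (II). Thus $F\supseteq B$, and $F^c$ has (P) by Lemma \ref{P}(b). The pro-$p$ extension $\mathcal LF^c/F^c$ is split everywhere, hence trivial. So $\mathcal L\subseteq F^c$ is finite over $B^c$.

For (b), let $X$ be the inverse limit of the $p$-Sylow subgroups of the class groups of the layers of $B^c/B$. In each layer the unique prime above $p$ is totally ramified over $\Q$ and principal, being generated by a norm of some $1-\zeta_{p^s}$. So it splits in the Hilbert class field, and $X$ is a quotient of $\Gal(\mathcal L/B^c)$. The minus part $X^-$ maps onto the minus part of the $p$-Sylow subgroup of the class group of $B$, which is nonzero. As $X^-$ has no nonzero finite submodule (\cite{Wa}, Proposition 13.28), it is infinite.

Finally, the class number of $B$ divides that of $\Q(\mu_p)$, so (a) applies when $p$ is regular. If $p$ is irregular, it divides the relative class number of $\Q(\mu_p)$ by Kummer's theorem (\cite{Wa}, Theorem 5.34). So (b) applies when $\gcd(i,p-1)=1$.
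\end{proof}

\begin{remark}
Cases (a) and (b) cover every $i$ as soon as $p$ satisfies Vandiver's conjecture. For a prime violating it, the criterion on $\mathcal L$ remains valid, but we do not know how to decide it in the cases left over.
\end{remark}

We end with three examples for $p=2$. They use Chevalley's formula in the following form (see \cite{Gr}, II.6.2). Let $L/E$ be a quadratic extension, split at the places above $2\infty$ and ramified at $s$ primes. If $E$ has odd class number and $\mathcal U$ is its group of $S$-units, the subgroup of the $S$-class group of $L$ fixed by $\Gal(L/E)$ has $2$-part of order
\begin{equation}\label{chev}
2^{s-1}\big/[\mathcal U:\mathcal U\cap N_{L/E}L^\times].
\end{equation}

\begin{lemma}\label{seven}
For $n\geq3$ the field $L_n=\Q(\mu_{2^n},\sqrt7)$ has odd $S$-class number. Hence $L_\infty=\bigcup L_n$ has (P).
\end{lemma}
\begin{proof}
Apply (\ref{chev}) to $E=\Q(\mu_{2^n})$ and $L_n=E(\sqrt{-7})$. The group $\Gal(E/\Q)$ permutes the $s$ primes above $7$ through a cyclic quotient of order $s$, where $s=2$ for $n=3$ and $s=4$ for $n\geq4$. The quadratic residue symbols at these primes define an equivariant map $\rho:\mathcal U\to\mathbb F_2[\Z/s]=\mathbb F_2[x]/(x^s)$ which kills norms. Here $1+x$ is a generator of $\Z/s$.

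Modulo $x^2$, the element $\rho(1-\zeta_{2^n})$ records the symbols of its norm $1-\zeta_8$ in $\Q(\mu_8)$. The element $1-\zeta_8$ is not a square in $\mathbb F_{49}$, since its norm to $\mathbb F_7$ is $2\pm\sqrt2\in\{5,6\}$. So the ideal $\rho(\mathcal U)$ contains $x$ and has order at least $2^{s-1}$. Thus (\ref{chev}) equals $1$, and the $2$-part of the $S$-class group is trivial.
\end{proof}

\begin{example}\label{e7}
\emph{For $F=\Q(\sqrt7)$ the sequence (\ref{esp}) splits if and only if $i\equiv0,1\pmod4$. For $F=\Q(\sqrt{14})$ it splits if and only if $i\equiv0\pmod4$.} In particular the modulus $4$ in Corollary \ref{period} cannot be lowered.

The dyadic completions of the two fields are $\Q_2(\sqrt{-1})$ and $\Q_2(\sqrt{-2})$. In both cases $F(\sqrt{-7})/F$ is unramified at the finite places and split above $2$. So $\Omega_1\neq0$ for $i\equiv2,3$, by (\ref{cl}).

For $i\equiv0$, the field $F_\infty$ is totally real and $F_\infty(\sqrt{-1})=L_\infty$, so $F_\infty$ has (P). Condition (L) holds because $\sqrt2$ lies in neither completion. Hence the sequence splits.

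For $i\equiv1$ we have $F_\infty=L_\infty$, so $\dv(K_{2i}(F))_2=0$. We are in case (III) with $m=2$, and the real places give (L1). Condition (L2) holds for $\Q(\sqrt7)$. It fails for $\Q(\sqrt{14})$, because $\Q_2(\sqrt{-2},\sqrt{-1})$ contains $\mu_8$. Since $\Q(\sqrt{14})$ has class number one, it has $\Omega_1=0$, and $\Omega_n=0$ for large $n$, but $\Omega_2\neq0$. So the middle term in Theorem \ref{main}(c) is needed.
\end{example}

\begin{example}\label{e17}
Let $F=\Q(\sqrt{17})$ and let $i$ be odd. Both dyadic completions equal $\Q_2$, so (L) holds. Over $F$ and over $\Q_2$, the kernel of $H^1(-,W_1)\to H^1(-,W)$ is generated by the Kummer class of $-1$. As $F$ has class number one, each element of $\Sel_\infty[2]$ is represented by an $S$-unit lying in $\pm\Q_2^{\times2}$ at both dyadic places. Up to sign and squares, such an $S$-unit is $1$ or the fundamental unit $4+\sqrt{17}$. The latter is excluded, being congruent to $\pm3$ modulo $8$ in $\Z_2$. So $\Sel_\infty=0$ and (\ref{esp}) splits.

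On the other hand, apply (\ref{chev}) to $F_4=\Q(\mu_{16},\sqrt{17})$ over $\Q(\mu_{16})$. Here $s=8$ and $|\mathcal U/\mathcal U^2|=2^5$, so $Cl^\Sigma(F_4)$ has even order. By Nakayama's lemma the right-hand side of (\ref{cl}) is nonzero for $n=4$. Thus the criterion of \cite{Ca} does not extend to case (III).
\end{example}

\begin{example}\label{eq}
Let $F=\Q(\sqrt{-2},\sqrt7)$, which is nonexceptional, and let $i$ be odd. Then $F_\infty=L_\infty$, so $\dv(K_{2i}(F))_2=0$. The dyadic completion is $\Q_2(\mu_8)$, so $a=1$ and $b=3$ in (\ref{order}). By Remark \ref{size}, $\Omega_2$ has order $2$. But $F_2=L_3$ has odd $S$-class number, so the right-hand side of (\ref{cl}) vanishes for $n=2$. Hence (\ref{cl}) need not hold for all $n$ even when $F$ is nonexceptional. This answers the question raised after Theorem 1 of \cite{Ca}.
\end{example}

\end{document}
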